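\documentclass[reqno,tbtags]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
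\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Optimal Carath\'eodory numbers and the core set]
{Optimal Carath\'eodory Numbers and the Core Set in the Truncated
Matricial Moment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an $n$-dimensional real vector space of measurable functions and
let $L$ be a moment functional on $E$ with values in the complex Hermitian
$q\times q$-matrices. M\"adler and Schm\"udgen proved that $L$ has a
representing measure whose masses have total rank at most $nq^2$, and that
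the possible atoms form the core set of $L$, which is produced by a finite
iteration.

We determine the optimal bound $N(n,q)$ for all $n$ and $q$. It is $nq$ if
$n\leq2$, $q=1$ or $(n,q)=(3,2)$. In all other cases it is the dimension of
the variety of determinantal hypersurfaces of degree $q$ in $\dP^{n-1}$,
namely $q(q+3)/2$ for $n=3$ and $(n-2)q^2+1$ for $n\geq4$. The optimal number
of atoms is found as well. We show that a point belongs to the core set if
and only if it is an atom of a representing measure of total rank at most
$N(n,q)+1$, which is again optimal, and that the iteration stops after at
most $\max\{n,(n-2)q^2-q+2\}$ steps.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the size of representing measures in the
truncated matricial moment problem. We work in the framework of M\"adler and
Schm\"udgen \cite{MS1,MS2}. Let $(\cX,\fX)$ be a measurable space whose
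singletons are measurable, and write $\cH_q$ for the real space of complex
Hermitian $q\times q$-matrices. Let $E$ be an $n$-dimensional real vector
space of measurable functions on $\cX$. A linear map $L\colon E\to\cH_q$ is a
\emph{matrix moment functional} if
\[
    L(f)=\int_\cX f\,\dif\mu\quad\text{for all }f\in E
\]
for some positive $\cH_q$-valued measure $\mu$, called a
\emph{representing measure}. More generally, a \emph{moment functional} on a
finite-dimensional space $\cE$ of measurable maps $\cX\to\cH_q$ is a
functional $\Lambda(F)=\int_\cX\langle F,\dif\mu\rangle$. Matrix moment
functionals $L$ correspond to moment functionals $\Lambda_L$ on
$\cH_q(E)=E\otimes\cH_q$, and every $\cE$ is contained in some $\cH_q(E)$.

For $\mu=\sum_jM_j\delta_{x_j}$ with distinct points $x_j$, put
$\rank(\mu)=\sum_j\rank M_j$. The \emph{Carath\'eodory numbers} $\Car(L)$ and
$\car(L)$ are the least rank and the least number of atoms of a finitely
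atomic representing measure of $L$.

The paper \cite{MS1} has three main results. The matricial
Richter--Tchakaloff theorem \cite[Theorem~5.1, Corollary~5.3]{MS1} gives
\begin{equation}\label{old}
    \car(L)\leq\Car(L)\leq nq^2,
\end{equation}
and the authors ask for finer estimates. The set $\cW(\Lambda)$ of atoms of
representing measures equals the core set $\cV(\Lambda)$, and the spaces
$\bW(\Lambda;x)$ of possible ranges of masses equal the core spaces
$\bV(\Lambda;x)$ \cite[Theorem~8.16]{MS1}. Finally, the iteration defining the
core set stops after an unspecified finite number of steps
\cite[Theorem~8.13]{MS1}.

A Tchakaloff theorem for matrix measures and polynomials was obtained earlier
by Kimsey \cite{Kim}. The number $nq^2$ also appears in matrix convexity,
where Hartz and Lupini \cite[Section~2.2]{HL} leave its sharpness open, and in
the work of Skrzypczyk, Hoban, Sainz and Linden \cite{SHSL} on jointly
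measurable quantum observables. It comes from Carath\'eodory's theorem in a
space of dimension $nq^2$, and we know of no better valid general bound (see
Remark~\ref{cor54}). Scalar Carath\'eodory numbers are studied in
\cite{dDS2,dDK}. The scalar core variety is due to Fialkow \cite{Fia}; its
equality with the set of atoms was proved in \cite{dDS1,BF}. If $E$ contains a
strictly positive function, the results of Blekherman and Fialkow \cite{BF},
applied to the functions $(x,v)\mapsto v^*F(x)v$, bound the number of steps by
$nq^2-1$. For $q=1$ these bounds cannot be lowered, so any improvement has to
come from the matrix structure.

Our results are expressed by the numbers
\begin{equation}\label{defN}
    d(n,q):=
    \begin{cases}
        q(q+3)/2,&n=3,\\
        (n-2)q^2+1,&n\geq4,
    \end{cases}
    \qquad
    N(n,q):=
    \begin{cases}
        nq,&n\leq2,\\
        \max\{nq,d(n,q)\},&n\geq3.
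    \end{cases}
\end{equation}
Thus $N(n,q)=d(n,q)$ unless $n\leq2$, $q=1$ or $(n,q)=(3,2)$.

The paper is organized as follows. Section~\ref{prelim} reduces the problem
to cones generated by finitely many generic points. Section~\ref{hyper}
collects facts on determinantal hypersurfaces, and Section~\ref{cones}
contains the central estimates. There we show that all the points needed to
represent $L$ lie on one determinantal hypersurface, which limits their
number to $d(n,q)$. The same bound for the rank requires, in addition, a
fixed point argument on $\dC\dP^{q-1}$.

In Section~\ref{RT} we obtain the optimal form of the matricial
Richter--Tchakaloff theorem (Theorem~\ref{main}). With maxima taken over all
$\cX$, all $E$ of dimension $n$ and all $L$, it reads
\[
    \max\Car(L)=N(n,q),\qquad
    \max\car(L)=
    \begin{cases}
        n\min\{q,2\},&n\leq2,\\
        N(n,q),&n\geq3.
    \end{cases}
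\]

Section~\ref{core} sharpens the two theorems on the core set. By
Theorem~\ref{atoms}, for $\cE\subseteq\cH_q(E)$,
\[
    \cV(\Lambda)=\{x\in\cX\colon x\text{ is an atom of a representing
    measure of rank}\leq N(n,q)+1\}.
\]
The theorem treats any finite number of prescribed atoms and ranges, and its
bound is optimal in every case. By Theorem~\ref{steps}, the iteration for
$\Lambda_L$ stops after at most
\[
    \max\{n,\,(n-2)q^2-q+2\}
\]
steps. Here the coefficient $q^2$ of $n$ is best possible, but we do not
determine the exact maximal number of steps.

The examples which prove the optimality statements are in
Section~\ref{examples}.

Throughout, we use these conventions:
\begin{itemize}
    \item $n=\dim E$ and $q$ are positive integers,
    \item $d$ and $N$ stand for $d(n,q)$ and $N(n,q)$,
    \item results of \cite{MS1} are numbered as in its arXiv version of
    October 2023.
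\end{itemize}

\section{Preliminaries}\label{prelim}
Identify $E^*$ with $\dR^n$ and let $\ell_x\in\dR^n$ be the evaluation at
$x\in\cX$. Linear maps $L\colon E\to\cH_q$ are then the elements of
$\dR^n\otimes\cH_q$, and $\sum_jM_j\delta_{x_j}$ represents $L$ if and only if
$L=\sum_j\ell_{x_j}\otimes M_j$. The elements of $\cH_q(E)$ become
\emph{pencils}, that is, linear maps $F\colon\dR^n\to\cH_q$, with
$F(x)=F(\ell_x)$. We have $\Lambda_L(F)=\langle F,L\rangle$ for the pairing
$\langle F,y\otimes M\rangle=\tr(F(y)M)$.

For a finite set $Y\subseteq\dR^n$ let
\[
    K(Y):=\Bigl\{\sum\nolimits_{y\in Y}y\otimes M_y\colon
    M_y\in\cH_q,\ M_y\succeq O\Bigr\}.
\]
We call $(M_y)$ a \emph{decomposition} of the corresponding element $L$. The
minimum of $\sum_y\rank M_y$ over all decompositions of $L$ is denoted by
$\Car_Y(L)$, and the least number of nonzero $M_y$ by $\car_Y(L)$. The dual
cone $K(Y)^\wedge$ consists of the pencils with $F(y)\succeq O$ on $Y$. If
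$F\in K(Y)^\wedge$ and $\langle F,L\rangle=0$, then every decomposition of $L$
satisfies
\begin{equation}\label{slack}
    F(y)M_y=O\quad\text{for all }y\in Y.
\end{equation}
We call $F\in K(Y)^\wedge$ \emph{definite} if $F(p)\succ O$ for some
$p\in\cone Y$, or equivalently, if $\bigcap_{y\in Y}\ker F(y)=\{0\}$. Then the
form $\det F$ is not identically zero. All these notions are invariant under
the \emph{congruences} $L\mapsto GLG^*$, $F\mapsto(G^*)^{-1}FG^{-1}$, where $G$
is invertible.

\begin{dfn}
A finite set $Y\subseteq\dR^n$ is \emph{normalized} if all its points have
first coordinate $1$. It is \emph{generic} if, in addition, the other
$(n-1)|Y|$ coordinates are algebraically independent over $\dQ$. A pair
$(Y,L)$ is \emph{critical} if $Y$ is generic, $L$ is an interior point of
$K(Y)$, and $\car_Y(L)=|Y|$.
\end{dfn}

If $Y$ is normalized, then $\sum_yM_y$ is the first component of $L$. Hence
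bounded sequences of elements $L$ have bounded decompositions, and $K(Y)$ is
closed.

\begin{lem}\label{reduce}
Let $b\geq nq$. If $\Car_Y(L)\leq b$ for all critical pairs, then
$\Car_Y(L)\leq b$ for all normalized $Y$ and all $L\in K(Y)$. The same holds
for $\car_Y$ if $b\geq n$.
\end{lem}
\begin{proof}
The case $|Y|\leq n$ is trivial. Otherwise approximate $Y$ by generic sets
$Y_\nu$ of the same cardinality. They span $\dR^n$, so $K(Y_\nu)$ is the
closure of its interior. We can therefore choose $L_\nu\in K(Y_\nu)$ with
$L_\nu\to L$ such that $L_\nu$ lies on the boundary of none of the finitely
many closed sets $K(Y')$, $Y'\subseteq Y_\nu$. If $Y'$ is minimal with
$L_\nu\in K(Y')$, then $(Y',L_\nu)$ is critical. So $L_\nu$ has a
decomposition obeying the bound. A subsequence of these decompositions
converges to a decomposition of $L$, and ranks do not increase in the limit.
\end{proof}

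\begin{lem}\label{dual}
Let $Y$ be normalized, $L$ an interior point of $K(Y)$ and
$0\neq p\in\cone Y$. There are $M\succeq O$ and $F\in K(Y)^\wedge$ such that
\[
    L':=L-p\otimes M\in K(Y),\qquad\langle F,L'\rangle=0,\qquad F(p)\succ O.
\]
\end{lem}
\begin{proof}
Let $M$ maximize the trace on the compact set
$\{M\succeq O\colon L-p\otimes M\in K(Y)\}$. Then $\tr M>0$, and the convex set
$B=\{L-p\otimes M'\colon M'\succeq O,\ \tr M'=\tr M\}$ does not meet the
interior of $K(Y)$. Hence some nonzero $F\in K(Y)^\wedge$ is nonpositive on
$B$. This means $\tr(F(p)M')\geq\langle F,L\rangle>0$ for all these $M'$, so
$F(p)\succ O$. Since $L'\in B\cap K(Y)$, we have $\langle F,L'\rangle=0$.
\end{proof}

The next lemma begins with a standard perturbation argument (see, e.\,g.,
\cite{Pat}). The gain comes from the action of the congruences on $F$.

\begin{lem}\label{squares}
Let $F\in K(Y)^\wedge$ with $F(p)=I_q$ for some $p$, and let $a$ be the
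complex dimension of the commutant of $F(\dR^n)$ in $M_q(\dC)$. If $L\in K(Y)$
and $\langle F,L\rangle=0$, then a decomposition of $L$ of least total rank
satisfies
\[
    \sum\nolimits_{y\in Y}(\rank M_y)^2\leq(n-2)q^2+a.
\]
\end{lem}
\begin{proof}
Let $T_y=\{y\otimes D\colon D\in\cH_q,\ \ran D\subseteq\ran M_y\}$. A
nontrivial relation $\sum_yy\otimes D_y=0$ between these spaces would yield,
for a suitable real $t$, a decomposition $(M_y+tD_y)$ of smaller total rank.
So their sum is direct and has dimension $\sum_y(\rank M_y)^2$. By
\eqref{slack} it is annihilated by all pencils $G^*F+FG$, $G\in M_q(\dC)$.
Evaluation at $p$ shows that $G^*F+FG=0$ if and only if $G$ is skew-Hermitian
and commutes with $F(\dR^n)$. Such $G$ form a real space of dimension $a$.
Thus the annihilator of $\sum_yT_y$ has dimension at least $2q^2-a$.
\end{proof}

\section{Determinantal hypersurfaces}\label{hyper}
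In this section $n\geq3$. In the projective space of complex forms of degree
$q$ in $n$ variables, let $\cD$ be the Zariski closure of the set of nonzero
forms $\det(y_1A_1+\dots+y_nA_n)$ with $A_i\in M_q(\dC)$. This is an
irreducible variety defined over $\dQ$. We use the known fact that
\begin{equation}\label{dimD}
    \dim\cD=d(n,q).
\end{equation}
For $q=1$ this is trivial. For $n=3$ it is the classical statement that a
general plane curve is determinantal \cite{Dic}. For $n\geq4$ and $q\geq2$ it
is the theorem of Reichstein and Vistoli \cite[Theorem~1.1]{RV}. A general
member of $\cD$ is irreducible, because its restriction to a plane is a
general plane curve. Recall also that for a pencil $F$, extended
$\dC$-linearly, $\dim\ker F(y)$ is at most the multiplicity of $\det F$ at
$y\in\dC^n$.

\begin{lem}\label{generic}
Let $Y$ be generic and let $F$ be a pencil with $h:=\det F\neq0$.
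\begin{enumerate}[(a)]
    \item $h$ vanishes at no more than $d$ points of $Y$.
    \item If $|Y|=d$ and $h$ vanishes on $Y$, then $h$ is irreducible over
    $\dC$ and the points of $Y$ are smooth points of $\{h=0\}$. Up to scalar
    factors there are only countably many such forms $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Scale $h$ so that one coefficient is $1$, and let $\kappa$ be the field
generated by its coefficients. By \eqref{dimD}, $\trdeg_\dQ\kappa\leq d$. If
$h$ vanishes at $y^1,\dots,y^m\in Y$, then
\[
    m(n-1)\leq\trdeg_\dQ\kappa(y^1,\dots,y^m)
    \leq\trdeg_\dQ\kappa+\sum_{i=1}^m\trdeg_\kappa\kappa(y^i)\leq d+m(n-2).
\]
This proves (a). In case (b) equality holds throughout. From
$\trdeg_\dQ\kappa=d$ we see that $h$ lies in no proper closed subset of $\cD$
defined over $\dQ$, so $h$ is irreducible. Its singular points with first
coordinate $1$ then lie in a variety over $\kappa$ of dimension at most $n-3$,
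whereas $\trdeg_\kappa\kappa(y^i)=n-2$. Finally, $\kappa$ is algebraic over the
countable field $\dQ(y^1,\dots,y^d)$.
\end{proof}

For plane curves we can count with multiplicities. This is a variant of
interpolation on generic curvilinear schemes \cite{CM}.

\begin{lem}\label{plane}
Let $n=3$, let $Y$ be generic and let $h\neq0$ be a real form of degree $q$.
The sum of the multiplicities of $h$ at the points of $Y$ is at most $d$. It
is less than $d$ if one of them exceeds $1$.
\end{lem}
\begin{proof}
Write $Y=\{y^1,\dots,y^s\}$, with multiplicities $m_1\geq\dots\geq m_s$. Let
$W_j$ be the space of real forms of degree $q$ having multiplicity at least
$m_i$ at $y^i$ for $i\leq j$. Since $m_1\leq q$, we have
$\dim W_1=d+1-m_1(m_1+1)/2$.

Let $j\geq2$. The space $W_{j-1}$ has a basis with coefficients in
$\kappa=\dQ(y^1,\dots,y^{j-1})$, and $y^j=(1,\xi_1,\xi_2)$ with $\xi_1,\xi_2$
algebraically independent over $\kappa$. As $h\in W_j$, there is a nonzero
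$g\in W_j$ with coefficients in $\kappa(\xi_1,\xi_2)$. Applying
$\partial/\partial\xi_1$ or $\partial/\partial\xi_2$ to the coefficients of $g$
gives elements of $W_{j-1}$. If $g$ has multiplicity $m\geq1$ at $y^j$, the
Taylor expansion at $y^j$ shows that one of these two has multiplicity exactly
$m-1$. By iteration, $W_{j-1}$ contains forms of multiplicities
$0,\dots,m_j-1$ at $y^j$. Hence $\dim W_j\leq\dim W_{j-1}-m_j$, and
\[
    1\leq\dim W_s\leq d+1-\sum\nolimits_jm_j-m_1(m_1-1)/2.\qedhere
\]
\end{proof}

\section{Carath\'eodory numbers of the cones $K(Y)$}\label{cones}
We continue to assume $n\geq3$, and we first count atoms. Note that
$\max\{n,d\}$ equals $d$ for $q\geq2$ and $d+1$ for $q=1$.

\begin{prop}\label{carbound}
If $Y$ is normalized and $L\in K(Y)$, then $\car_Y(L)\leq\max\{n,d\}$.
\end{prop}
\begin{proof}
By Lemma~\ref{reduce} we may assume that $(Y,L)$ is critical and $|Y|>n$.
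There is a nontrivial relation $\sum_yc_yy=0$, and $\sum_yc_y=0$ because $Y$
is normalized. As in Radon's theorem, put
\[
    p:=\sum\nolimits_{c_y>0}c_yy=\sum\nolimits_{c_y<0}(-c_y)y\neq0.
\]
Then $p\in\cone(Y\setminus\{y\})$ for every $y\in Y$. Take $M$, $L'$ and $F$
from Lemma~\ref{dual}, and let $(M_y)$ be a decomposition of $L'$. If some
$M_y$ were zero, then $L=L'+p\otimes M$ would lie in $K(Y\setminus\{y\})$,
contrary to criticality. So $\det F$ vanishes on $Y$ by \eqref{slack}. Since
$F(p)\succ O$, Lemma~\ref{generic}(a) gives $|Y|\leq d$.
\end{proof}

Next we show that a large rank forces many atoms.

\begin{lem}\label{many}
Let $n\geq4$, $q\geq2$, and let $(Y,L)$ be critical with $\Car_Y(L)>d$. Then
\[
    2(|Y|-1)\geq2d-3q+3.
\]
\end{lem}
\begin{proof}
Put $s=|Y|$ and apply Lemma~\ref{dual} with $p=y^0\in Y$. After a congruence,
$F(y^0)=I_q$. Let $r_y$ be the ranks in a decomposition of $L'$ of least total
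rank. Then $r_{y^0}=0$ by \eqref{slack}, and $r_y\geq1$ for $y\neq y^0$ by
criticality. Since $3r\leq r^2+2$ for integers $r$, Lemma~\ref{squares} yields
\[
    3(d+1)\leq3q+3\sum\nolimits_yr_y\leq3q+2(s-1)+d-1+a,
\]
that is,
\begin{equation}\label{count}
    2d+4\leq3q+2(s-1)+a.
\end{equation}
For $a=1$ this is the assertion. We show that $a>1$ is impossible.

If $a>1$, then $F$ is an orthogonal direct sum of $m\geq2$ irreducible pencils
of sizes $q_1,\dots,q_m$. Let the first $t$ of them represent the unitary
equivalence classes, occurring with multiplicities $m_1,\dots,m_t$. By Schur's
lemma $a=\sum_\alpha m_\alpha^2$. Thus $m^2-a\geq t(t-1)\geq2(t-1)$, so
$2t+a\leq m^2+2$. Every $y\neq y^0$ is a zero of the determinant of one of
these $t$ pencils. Moreover,
\[
    \sum\nolimits_{i=1}^mq_i^2=q^2-\sum\nolimits_{i=1}^mq_i(q-q_i)
    \leq q^2-m(q-1).
\]
By Lemma~\ref{generic}(a) and $n\geq4$ we obtain
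\[
    s-1\leq\sum\nolimits_{\alpha=1}^t\bigl((n-2)q_\alpha^2+1\bigr)
    \leq d-1-2m(q-1)+t.
\]
Inserting this into \eqref{count} and using $m\leq q$ gives
\[
    4m(q-1)\leq3(q-1)+m^2-1\leq(m+4)(q-1),
\]
which is false for $m\geq2$.
\end{proof}

The following proposition is the main step of the paper. Saving the last unit
of rank by topology is in the spirit of Barvinok's note \cite{Bar}, although
the argument is different.

\begin{prop}\label{Carbound}
If $Y$ is normalized and $L\in K(Y)$, then $\Car_Y(L)\leq N$.
\end{prop}
\begin{proof}
We use induction on $q$; the case $q=1$ is Proposition~\ref{carbound}. Let
$q\geq2$. In view of Lemma~\ref{reduce}, suppose that $(Y,L)$ is critical and
$\Car_Y(L)>N$. By Proposition~\ref{carbound}, $|Y|\leq d\leq N$.

Fix $y^0\in Y$. For a unit vector $z\in\dC^q$ let $t(z)$ be the largest number
such that
\[
    L_z:=L-t(z)\,y^0\otimes zz^*\in K(Y).
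\]
Since $L$ is an interior point, $t$ is a positive continuous function on
$\dC\dP^{q-1}$. Clearly
\begin{equation}\label{Lz}
    \Car_Y(L_z)\geq N.
\end{equation}
Every nonzero $F\in K(Y)^\wedge$ has $\langle F,L\rangle>0$, and the set
$\cF=\{F\in K(Y)^\wedge\colon\langle F,L\rangle=1\}$ is compact. As $L_z$ is a
boundary point of $K(Y)$, the set
$\cF_z=\{F\in\cF\colon\langle F,L_z\rangle=0\}$ is not empty.

\smallskip
\emph{Step 1: Each $F\in\cF_z$ is definite.}
Otherwise $S=\bigcap_y\ker F(y)$ has dimension $q''$ with $0<q''<q$. Let $P$
be the orthogonal projection onto $S^\perp$. The restriction $F'$ of $F$ to
$S^\perp$ is a definite pencil of size $q'=q-q''$. Take a decomposition
$(M_y)$ of $L_z$, let $\Pi_y$ be the orthogonal projection onto
$\ran(M_y^{1/2}P)$, and put
\[
    M_y':=M_y^{1/2}\,\Pi_y\,M_y^{1/2},\qquad M_y'':=M_y-M_y'.
\]
Both matrices are nonnegative, $\ran M_y''\subseteq S$, and by \eqref{slack}
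\[
    \rank M_y'=\rank(PM_yP)\leq\dim\ker F'(y).
\]
We regard $L'':=\sum_yy\otimes M_y''$ as an element of the cone $K(Y)$ for
matrices of size $q''$.

Let $n=3$. Apply Lemma~\ref{plane} to $\det F'$ and the induction hypothesis
to $L''$. Since $N(3,q'')\leq d(3,q'')+1$, we get
\[
    \Car_Y(L_z)\leq d(3,q')+d(3,q'')+1=d+1-q'q''.
\]
The right-hand side is less than $d$ for $q\geq3$, and it equals $5<N(3,2)$
for $q=2$. This contradicts \eqref{Lz}.

Let $n\geq4$. At most $d(n,q')$ of the $M_y'$ are nonzero, by
Lemma~\ref{generic}(a), and $\car_Y(L'')\leq d(n,q'')+1$ by
Proposition~\ref{carbound}. Adding the point $y^0$ we obtain a decomposition
of $L$. By criticality,
\[
    |Y|-1\leq d(n,q')+d(n,q'')+1=d+2-2(n-2)q'q''\leq d-4q+6.
\]
Together with Lemma~\ref{many} this gives $5q\leq9$, a contradiction.

\smallskip
\emph{Step 2: $|Y|=d$, and $\det F$ vanishes on $Y$ for each $F\in\cF_z$.}
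If $n=3$, then \eqref{Lz}, \eqref{slack} and Lemma~\ref{plane} give
$d\leq N\leq\sum_y\dim\ker F(y)\leq d$. By the last part of
Lemma~\ref{plane}, $\det F$ has $d$ zeros in $Y$.

If $n\geq4$, apply a congruence so that $F(p)=I_q$ for some $p\in\cone Y$.
Suppose that an orthogonal projection $P\neq O,I_q$ commutes with $F$. Then
$O\preceq PF(y)\preceq F(y)$ on $Y$, so a multiple of $PF$ lies in $\cF_z$.
This contradicts Step~1. Hence $a=1$ in Lemma~\ref{squares}. The ranks $r_y$
in a decomposition of $L_z$ of least total rank thus satisfy
$d\leq\sum_yr_y\leq\sum_yr_y^2\leq d$. So $d$ of them are equal to $1$, and
again $\det F$ has $d$ zeros in $Y$. In both cases the claim follows from
$|Y|\leq d$.

\smallskip
\emph{Step 3: $\cF_z$ consists of one pencil $F_z$. It depends continuously on
$z$, and $\det F_z$ is a nonzero multiple of a fixed irreducible form $h$.}
By Step~2 and Lemma~\ref{generic}(b), $\ker F(y)$ is a line for all
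$F\in\cF_z$ and $y\in Y$. Fix a decomposition $(M_y)$ of $L_z$. By
\eqref{slack} and \eqref{Lz} every $M_y$ has rank one, so
$\ker F(y)=\ran M_y$ does not depend on $F\in\cF_z$. Therefore
$F+\tau(F-F')\in\cF_z$ whenever $F,F'\in\cF_z$ and $|\tau|$ is small. A
compact convex set with this property is a single point.

The map $z\mapsto F_z$ has a closed graph and takes values in the compact set
$\cF$, so it is continuous. By Lemma~\ref{generic}(b), the continuous map
$z\mapsto[\det F_z]\in\cD$ has countable image. Since $\dC\dP^{q-1}$ is
connected, this map is constant.

\smallskip
\emph{Step 4: There is a $z$ with $F_z(y^0)z=0$.}
Let $Z$ be the set of smooth points of the complex projective hypersurface
$\{h=0\}$. It contains $y^0$, and it is connected because $h$ is irreducible.
For $w\in Z$, the kernels of $F_z(w)$ form a line bundle $\cK_w$ over
$\dC\dP^{q-1}$. These bundles depend continuously on $w$, so they all have the
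same first Chern class $c$.

A general line meets $\{h=0\}$ in $q$ distinct points $w_i=u+\lambda_iu'$ of
$Z$, where $h(u')\neq0$. The fibres of the bundles $\cK_{w_i}$ at $z$ are the
eigenspaces of $F_z(u')^{-1}F_z(u)$ for the distinct eigenvalues $-\lambda_i$.
Thus $\cK_{w_1}\oplus\dots\oplus\cK_{w_q}$ is trivial. Hence $qc=0$, and so
$c=0$.

The bundle $\cK_{y^0}$ is the pullback of the tautological bundle under the
continuous self-map $z\mapsto\ker F_z(y^0)$ of $\dC\dP^{q-1}$. This map
therefore induces zero on $H^2$, and so on all cohomology of positive degree.
Its Lefschetz number is $1$, and it has a fixed point.

\smallskip
For $z$ as in Step~4 we arrive at the contradiction
\[
    1=\langle F_z,L\rangle=\langle F_z,L_z\rangle+t(z)\,z^*F_z(y^0)z=0.
    \qedhere
\]
\end{proof}

\section{The optimal matricial Richter--Tchakaloff theorem}\label{RT}
Now $n$ is arbitrary. Put $N'(n,q):=n\min\{q,2\}$ for $n\leq2$ and
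$N'(n,q):=N(n,q)$ for $n\geq3$. Both $N$ and $N'$ are $0$ for $n=0$. One checks
from \eqref{defN} that for $n\geq1$,
\begin{equation}\label{incr}
    N(n,q)-N(n-1,q)\geq q,\qquad N'(n,q)-N'(n-1,q)\geq\min\{q,2\}.
\end{equation}

\begin{thm}\label{main}
Every matrix moment functional $L\colon E\to\cH_q$ satisfies
\[
    \Car(L)\leq N(n,q)\qquad\text{and}\qquad\car(L)\leq N'(n,q).
\]
The atoms can be taken from any measurable set that carries a representing
measure of $L$. Both bounds are attained for all $n$ and $q$.
\end{thm}
\begin{proof}
By \cite[Theorem~5.1]{MS1}, $L$ has a finitely atomic representing measure
with atoms in the given set. So it suffices to prove $\Car_Y(L)\leq N(n,q)$
and $\car_Y(L)\leq N'(n,q)$ for finite $Y\subseteq\dR^n\setminus\{0\}$ and
$L\in K(Y)$. We use induction on $n$, the case $n=0$ being trivial. Rescaling
points of $Y$ by positive factors, and merging points that become equal, does
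not change these numbers.

Suppose that $0\notin\conv Y$. After a change of coordinates and a rescaling,
$Y$ is normalized. For $n\geq3$ apply Proposition~\ref{Carbound}. For $n\leq2$,
at most $n$ points of $Y$ generate $\cone Y$, hence also $K(Y)$, so that
$\car_Y(L)\leq n$ and $\Car_Y(L)\leq nq$.

Suppose that $0\in\conv Y$, and take a minimal subset $\{y^0,\dots,y^m\}$ of
$Y$ whose convex hull contains $0$. It spans a space $W$ of dimension
$m\geq1$, and after rescaling, $y^0+\dots+y^m=0$. Apply the induction
hypothesis to the image of $L$ in $(\dR^n/W)\otimes\cH_q$ and lift the
resulting decomposition to $Y$. The remainder lies in $W\otimes\cH_q$, so it
equals $\sum_{i=0}^my^i\otimes H_i$ with $H_i\in\cH_q$.

Adding one and the same matrix to all $H_i$ does not change this sum. Hence we
can choose all $H_i\succeq O$, and with $\sum_i\tr H_i$ minimal. Then
$\bigcap_i\ran H_i=\{0\}$, since otherwise a matrix $uu^*\neq O$ could be
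subtracted from every $H_i$. Consequently $\sum_i\rank H_i\leq mq$, and at most
$\min\{mq,m+1\}\leq m\min\{q,2\}$ of the $H_i$ are nonzero. Both bounds now
follow from \eqref{incr}.

They are attained in Examples~\ref{exdet} and~\ref{exsimple}.
\end{proof}

\begin{rem}\label{cor54}
In \cite[Corollary~5.4]{MS1} the bound $\Car(L)\leq n\rank L\leq n^2$ is
stated. It would contradict Theorem~\ref{main}, but it does not hold. For
$n=1$, $\ell_x\neq0$ and $L(f)=f(x)I_q$ we have $\rank L=1$ and $\Car(L)=q$.
The proof given there compares two functionals only after projecting their
values onto $\ran L$.
\end{rem}

Finite-dimensional commuting dilations of tuples of matrices were constructed
in \cite[Theorem~7.1]{DDSS} and \cite{HL}. We can now give their optimal
dimension.

\begin{cor}
Let $T_1,\dots,T_g$ be commuting bounded self-adjoint operators on a Hilbert
space, let $V$ be an isometry from $\dC^q$ into this space, and put
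$A_i=V^*T_iV$. Then $(A_i)$ is also the compression of a commuting
self-adjoint tuple on a space of dimension at most $N(g+1,q)$, whose joint
spectrum is contained in that of $(T_i)$. The bound is optimal.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} and \eqref{incr} to the compressed spectral measure
and $E=\Lin\{1,x_1,\dots,x_g\}$. We obtain a representing measure
$\sum_{j=1}^rv_jv_j^*\delta_{\xi_j}$ with $r\leq N(g+1,q)$. The matrix with
rows $v_j^*$ is an isometry. It compresses the diagonal tuple with joint
eigenvalues $\xi_j$ to $(A_i)$.

Conversely, a dilation of dimension $r$ yields a representing measure of rank
at most $r$. In Examples~\ref{exdet} and~\ref{exsimple}(a) the value
$\Car(L)=N(n,q)$ is attained with $1\in E$. There $L(1)$ is invertible, since
$N$ is strictly increasing in $q$. After a congruence $L(1)=I_q$, and
optimality follows.
\end{proof}

\section{The core set}\label{core}
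We recall the iteration of \cite[Definition~8.1]{MS1} in a convenient form.
For a moment functional $\Lambda$ on $\cE$ put $U_0(x):=\dC^q$, and for
$j\geq1$,
\begin{align*}
    \cN_j&:=\{F\in\ker\Lambda\colon v^*F(x)v\geq0
    \text{ for all }x\in\cX,\ v\in U_{j-1}(x)\},\\
    U_j(x)&:=\{v\in U_{j-1}(x)\colon v^*F(x)v=0\text{ for all }F\in\cN_j\}.
\end{align*}
Fix $F_j$ in the relative interior of the convex cone $\cN_j$. For every $x$,
the space $U_j(x)$ is then the radical of the nonnegative form $F_j(x)$ on
$U_{j-1}(x)$. Hence, in the notation of \cite{MS1},
$\cV_j(\Lambda)=\{x\colon U_j(x)\neq\{0\}\}$, and $\bV_j(\Lambda;x)=U_j(x)$ on
this set. The core set $\cV(\Lambda)$ and the spaces $\bV(\Lambda;x)$ are the
intersections over all $j$.

Our first result is the optimal quantitative form of the equalities
$\cW(\Lambda)=\cV(\Lambda)$ and $\bW(\Lambda;x)=\bV(\Lambda;x)$.

\begin{thm}\label{atoms}
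Let $\Lambda\neq0$ be a moment functional on $\cE\subseteq\cH_q(E)$. Let
$x_1,\dots,x_m\in\cX$ be distinct and let $R_1,\dots,R_m$ be nonzero subspaces
of $\dC^q$. The following are equivalent:
\begin{enumerate}[(i)]
    \item $x_i\in\cV(\Lambda)$ and $R_i\subseteq\bV(\Lambda;x_i)$ for all $i$.
    \item $\Lambda$ has a finitely atomic representing measure $\nu$ with
    $R_i\subseteq\ran\nu(\{x_i\})$ for all $i$ and
    \[
        \rank(\nu)\leq N(n,q)+\sum\nolimits_{i=1}^m\dim R_i.
    \]
\end{enumerate}
For no choice of $n$, $q$, $m$ and $\dim R_1,\dots,\dim R_m$ can this bound be
lowered.
\end{thm}
\begin{proof}
(ii)$\to$(i) is contained in \cite[Theorem~8.16]{MS1}.

(i)$\to$(ii): By \cite[Theorem~8.16 and Lemma~7.4]{MS1}, for each $i$ some
finitely atomic representing measure has a mass with range $\bV(\Lambda;x_i)$
at $x_i$. Let $\mu$ be the average of these $m$ measures, and let $P_i$ be the
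orthogonal projection onto $R_i$. For small $\varepsilon>0$ the measure
$\mu'=\mu-\varepsilon\sum_iP_i\delta_{x_i}$ is positive. By
Theorem~\ref{main}, there is a measure $\nu'$ of rank at most $N(n,q)$ with
the same moments as $\mu'$ on $E$, and hence on $\cE$. Take
$\nu=\nu'+\varepsilon\sum_iP_i\delta_{x_i}$.

Optimality is shown in Examples~\ref{exdet} and~\ref{exsimple}(c).
\end{proof}

We turn to the number of steps. For a matrix moment functional $L$, possibly
zero, consider the iteration for $\Lambda=\Lambda_L$ on $\cH_q(E)$. Let $k(L)$
be the least $k\geq0$ such that $U_k(x)=U_{k+1}(x)$ for all $x$. From this
index on, nothing changes.

\begin{thm}\label{steps}
Every matrix moment functional $L\colon E\to\cH_q$ satisfies
\[
    k(L)\leq\max\{n,\,(n-2)q^2-q+2\}.
\]
If $q\geq2$ and $n\geq2q^2$, there are $E$ and $L$ with
$k(L)\geq(n-2q^2+1)q^2$.
\end{thm}
\begin{proof}
The second assertion is Example~\ref{exsteps}. For the first, discard the
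points with $\ell_x=0$, which play no role in the iteration. Put $k=k(L)$ and
\[
    \cS_j:=\Lin_\dR\{\ell_x\otimes vv^*\colon x\in\cX,\ v\in U_j(x)\}
    \subseteq\dR^n\otimes\cH_q.
\]
For $1\leq j\leq k$, the pencil $F_j$ vanishes on $\cS_j$ but not on
$\cS_{j-1}$. This gives $k\leq n$ when $q=1$. The asserted bound is
nondecreasing in $q$, so we let $q\geq2$ and use induction on $q$.

Consider the complex unital algebra
\[
    \cA:=\{G\in M_q(\dC)\colon GU_k(x)\subseteq U_k(x)\text{ for all }x\}.
\]
We claim that for $G\in\cA$ and all $j\geq1$,
\begin{equation}\label{inv}
    G^*\cN_jG\subseteq\cN_j\qquad\text{and}\qquad
    GU_j(x)\subseteq U_j(x)\text{ for all }x.
\end{equation}
Let $\sum_xM_x\delta_x$ be a finitely atomic representing measure. Induction
on $j$ shows that $\ran M_x\subseteq U_j(x)$ for all $j$. Assume that $G$
preserves all spaces $U_{j-1}(x)$, and let $F\in\cN_j$. Then $G^*F(x)G$ is
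nonnegative on $U_{j-1}(x)$. Since
$G\ran M_x\subseteq U_k(x)\subseteq U_j(x)$, we also have $\Lambda(G^*FG)=0$.
This is the first inclusion in \eqref{inv}, and it implies the second.

\smallskip
\emph{Case 1: $\cA$ contains an idempotent $e\neq O,I_q$.}
After a congruence, $e$ is an orthogonal projection. Let $\cN^e_j$ and $U_j^e$
belong to the matrix moment functional $f\mapsto eL(f)e$ on the space
$e\dC^q$. We show by induction on $j$ that $U_j^e(x)=eU_j(x)$. Assume this for
$j-1$. Then $\cN_j^e\subseteq\cN_j$, where pencils are extended by zero, and
so $eU_j(x)\subseteq U_j^e(x)$. By \eqref{inv} also
$e\cN_je\subseteq\cN_j^e$, which gives the reverse inclusion.

The same applies to $I_q-e$, and $U_j(x)=eU_j(x)\oplus(I_q-e)U_j(x)$. So $k$
is the larger of the indices of two functionals of smaller size, and the
induction hypothesis applies.

\smallskip
\emph{Case 2: $\cA$ contains no such idempotent.}
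Then $\cA=\dC I_q\oplus\cR$ with a nilpotent ideal $\cR$. Let $\cA_j$ be the
algebra of matrices that preserve $U_i(x)$ for all $x$ and all $i\leq j$, and
put $a_j=\dim_\dC\cA_j$. We have $a_0=q^2$, and $\cA_k=\cA$ by \eqref{inv}.

Let $1\leq j\leq k$. For $G\in\cA_{j-1}$ the pencil $G^*F_j+F_jG$ vanishes on
$\cS_j$, because $U_j(x)$ is the radical of $F_j(x)$ on $U_{j-1}(x)$. This
defines a real-linear map $\cA_{j-1}\to(\cS_{j-1}/\cS_j)^*$. If $G$ is in its
kernel, then
\[
    w^*F_j(x)Gv=-(Gw)^*F_j(x)v=0\quad\text{for }v\in U_j(x),\ w\in U_{j-1}(x),
\]
so $G\in\cA_j$. The kernel does not contain $I_q$, and therefore its real
dimension is at most $2a_j-1$. Hence
$\dim\cS_{j-1}-\dim\cS_j\geq2a_{j-1}-2a_j+1$. Summation over $j$ gives
\begin{equation}\label{tele}
    k\leq(n-2)q^2+2a_k-\dim\cS_k.
\end{equation}

It remains to bound $\dim\cS_k$ from below. The spaces $U_k(x)$ span $\dC^q$,
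since otherwise a projection of rank one annihilating all of them would lie in
$\cA$. As $\cR$ is nilpotent, we can successively choose a basis
$v_1,\dots,v_q$ of $\dC^q$ with $v_i\in U_k(x_i)$ and
$\cR v_i\subseteq\Lin\{v_1,\dots,v_{i-1}\}$. After a congruence it is the
standard basis, and $\cR$ consists of strictly upper triangular matrices.

Choose $f\in E$ with $f(x_i)\neq0$ for all $i$. The image of $\cS_k$ under
evaluation at $f$ contains all Hermitian matrices with range in one of the
spaces $U_k(x_i)$. In particular it contains the matrices $v_iv_i^*$ and
\[
    \sum\nolimits_i(Gv_iv_i^*+v_iv_i^*G^*)=G+G^*,\qquad G\in\cR.
\]
Thus $\dim\cS_k\geq q+2(a_k-1)$, and \eqref{tele} yields
$k\leq(n-2)q^2-q+2$.
\end{proof}

\section{Some examples}\label{examples}
In all examples $\cX$ is a subset of $\dR^n$, and $E$ consists of the
restrictions of the linear functions. The first example follows the scalar
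method of placing atoms at the zeros of a nonnegative function
\cite{dDS2,dDK}.

\begin{exm}\label{exdet}
Let $n\geq3$ and $q\geq2$. By Section~\ref{hyper}, for all complex pencils $F$
in a nonempty Zariski open set, $h=\det F$ is irreducible and the differential
of the map $F\mapsto\det F$ has rank $d+1$. The Hermitian pencils with
$F(e_1)\succ O$ are Zariski dense, so we can choose such an $F$ Hermitian.
After a congruence, $F(e_1)=I_q$.

The points $u-\lambda_{\min}(F(u))e_1$ with $u\in\{0\}\times\dR^{n-1}$ lie on
the irreducible hypersurface $\{h=0\}\subseteq\dC^n$ and project onto
$\dR^{n-1}$. Hence they are Zariski dense in it, and so is
\[
    B:=\{y\in\dR^n\colon F(y)\succeq O,\ \dim\ker F(y)=1\}.
\]
For $y\in B$ we have $\adj F(y)=v_yv_y^*$, where $v_y$ spans $\ker F(y)$. For
every pencil $F'$,
\[
    \langle F',y\otimes v_yv_y^*\rangle
    =\frac{\dif}{\dif t}\Big|_{t=0}\det(F+tF')(y).
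\]
The forms on the right fill a real space of dimension $d+1$ which contains
$h$, and only the multiples of $h$ vanish on $B$. So the elements
$y\otimes v_yv_y^*$, $y\in B$, span a space of dimension $d$. Choose
$y^1,\dots,y^d\in B$ for which they are linearly independent.

Let $\cX$ consist of $y^1,\dots,y^d$ and of finitely many further points which
span $\dR^n$ and at which $F\succ O$. We scale all points so that $\tr F=1$ on
$\cX$; then $1\in E$. Put $L=\sum_iy^i\otimes v_{y^i}v_{y^i}^*$. By
\eqref{slack} and linear independence, $L$ has exactly one representing
measure. Hence
\[
    \car(L)=\Car(L)=d(n,q).
\]

Now let $x_1,\dots,x_m$ be among the further points, and let $P_i$ be the
orthogonal projection onto a given subspace $R_i\neq\{0\}$. The functional
$L_\varepsilon=L+\varepsilon\sum_ix_i\otimes P_i$ satisfies condition~(i) of
Theorem~\ref{atoms}. By compactness, its representing measures tend to that of
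$L$ as $\varepsilon\to0$. For small $\varepsilon$ they therefore all have the
atoms $y^1,\dots,y^d$. Those with $R_i\subseteq\ran\nu(\{x_i\})$ for all $i$
have rank at least $d+\sum_i\dim R_i$.
\end{exm}

\begin{exm}\label{exsimple}
The cases with $N(n,q)=nq$ are covered as follows.

(a) Let $\cX=\{e_1,\dots,e_n\}$ and $L=\sum_ie_i\otimes I_q$. The representing
measure is unique, so $\Car(L)=nq$ and $\car(L)=n$.

(b) Let $q\geq2$, $\cX=\{\pm e_1,\dots,\pm e_n\}$ and $L=\sum_ie_i\otimes H$
with $H$ indefinite (compare \cite[Example~5.10]{MS1}). The masses at $e_i$
and $-e_i$ have difference $H$, so neither is zero. Thus $\car(L)=2n$, which
equals $N'(n,q)$ for $n\leq2$ and for $(n,q)=(3,2)$.

(c) Adjoin to the space in (a) abstract points $x_1,\dots,x_m$ at which all
functions of $E$ vanish. Then $\bV(\Lambda_L;x_i)=\dC^q$, and every
representing measure with $R_i\subseteq\ran\nu(\{x_i\})$ for all $i$ has rank
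at least $nq+\sum_i\dim R_i$.
\end{exm}

The last example removes the points layer by layer, like the scalar example in
\cite[Section~2]{BF}.

\begin{exm}\label{exsteps}
Let $q\geq2$, $m=q^2$ and $r=n-2m\geq0$. Fix an invertible indefinite
$A\in\cH_q$. Choose vectors $v_1,\dots,v_m$ with $v_a^*Av_a=1$ such that the
matrices $P_a=v_av_a^*$ form a basis of $\cH_q$. A Hermitian form that
vanishes on the isotropic cone of $A$ is a multiple of $A$. So there are also
isotropic vectors $v_{m+1},\dots,v_{2m-1}$ such that the matrices
$P_b=v_bv_b^*$, $b>m$, form a basis of the hyperplane $A^\perp\subseteq\cH_q$.
For $1\leq b\leq2m-1$ let $Q_b$ be the orthogonal projection onto $v_b^\perp$.

Write $\dR^n=\cH_q\oplus(\dR^m\oplus\dR^r)$, and let $u_1,\dots,u_m$ and
$w_1,\dots,w_r$ be bases of $\dR^m$ and $\dR^r$. For $a=1,\dots,m$ in turn,
list the pairs
\[
    (a,w_1),\ \dots,\ (a,w_r),\ (a,u_a).
\]
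Call the resulting sequence $(a_i,y^i)$, $1\leq i\leq J:=m(r+1)$, and put
$y^0=0$. The classes $\eta_i$ of $y^i\otimes P_{a_i}$ form a basis of the
quotient of $(\dR^m\oplus\dR^r)\otimes\cH_q$ by $\dR^m\otimes A^\perp$. Put
$\eta_0=0$. Since $P_a-P_{a-1}\in A^\perp$ for $2\leq a\leq m$, the class of
$y^{i-1}\otimes P_{a_i}$ is $\eta_{i-1}$.

Let $\cX$ be the union of the layers
\begin{align*}
    \cX_0&:=\{(Q_b,0)\colon b\leq2m-1\}\cup\{(Q_b,u_a)\colon a\leq m<b\leq2m-1\},\\
    \cX_i&:=\{(Q_{a_i},\,y^i+sy^{i-1})\colon s\in\dR\},\qquad1\leq i\leq J.
\end{align*}
It spans $\dR^n$. For $x=(Q_b,y)$ write $v_x=v_b$, and let
$L=\sum_{x\in\cX_0}x\otimes v_xv_x^*$. Suppose that a pencil $F$ satisfies
$v_x^*F(x)v_x=0$ on $\cX_0$. Then it annihilates $\dR^m\otimes A^\perp$, and
\begin{equation}\label{layer}
    v_x^*F(x)v_x=\langle F,\eta_i\rangle+s\langle F,\eta_{i-1}\rangle
    \quad\text{for }x=(Q_{a_i},y^i+sy^{i-1})\in\cX_i.
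\end{equation}

We claim that $v_x\in U_j(x)$ on $\cX_0\cup\dots\cup\cX_{J-j}$ for
$0\leq j\leq J$. Assume this for $j-1$ and let $F\in\cN_j$. Then
$v_x^*F(x)v_x=0$ on $\cX_0$, and \eqref{layer} is nonnegative for all $s$ when
$i\leq J-j+1$. Hence $\langle F,\eta_i\rangle=0$ for $i\leq J-j$, which proves
the claim.

Let $k=k(L)$. The pencil $(H,y)\mapsto H$ belongs to $\cN_1$, so
$U_k(x)\subseteq\dC v_x$ for all $x$. Suppose that $U_k(x)\neq\{0\}$ for some
$x\in\cX_i$ with $i\geq1$, and take $i$ maximal. Consider the pencil which
annihilates $\cH_q\otimes\cH_q$, $\dR^m\otimes A^\perp$ and all $\eta_l$ with
$l\neq i$, and which takes the value $1$ at $\eta_i$. By \eqref{layer} it
belongs to $\cN_{k+1}$ and forces $U_{k+1}(x)=\{0\}$, a contradiction. Thus
$U_k$ vanishes on $\cX_1$, while $U_{J-1}$ does not. Therefore
\[
    k(L)\geq J=(n-2q^2+1)q^2.
\]
\end{exm}

\end{document}
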